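\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\U}{\mathsf{U}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Diag}{\mathsf{Diag}}
\newcommand{\Lim}{\mathsf{Lim}}
\newcommand{\Adm}{\mathsf{Adm}}
\newcommand{\SST}{\mathsf{SST}}
\newcommand{\AC}{\mathsf{AC}_\infty}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\hfib}{\mathsf{hfib}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fun}{\mathrm{Fun}}
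\newcommand{\Sp}{\mathcal{S}}
\newcommand{\pdot}{\centerdot}
\newcommand{\tr}[1]{\lVert #1\rVert}

\begin{document}
\title{Homotopy limits over categories in type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct homotopy limits of diagrams over categories, and semi-simplicial types, inside homotopy type theory. For diagrams of arbitrary small types we use a standard form of the axiom of choice, which holds in the simplicial model. With no extra axioms, the construction applies to a class of types that contains all sets, and that is the whole universe under Lord's parametricity axiom. We also prove that our definitions agree with the classical ones via Reedy fibrant diagrams.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Homotopy type theory has a simple description of homotopy limits as long as the indexing shape has no relations. Avigad, Kapulkin, and Lumsdaine constructed limits over graphs inside the theory, and proved that each of its categorical models is a fibration category \cite[\S4.2, Thm.~3.2.5]{akl}. They left open the passage from graphs to categories, since a diagram over a category involves coherence data in every dimension \cite[\S4.2.4]{akl}. Their external theorem has since grown into equivalences between type theories and higher categories \cite{ks,cherradi,maruyama}. Those results supply limits for one externally given finite shape at a time. They do not supply a term in which the shape is a variable.

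The test case is Voevodsky's problem of \emph{semi-simplicial types}: to find one family over $\Nat$ whose value at each numeral $n$ is the type of semi-simplicial types with simplices in dimensions below $n$. We prove the following.

\begin{maintheorem}
Work in the type theory of \cite{book}.
\begin{enumerate}[\upshape(a)]
\item Assume the choice axiom $\AC$ of Section~\ref{sec:logic}. Then semi-simplicial types are definable. Moreover, there are terms assigning to each small strict category $C$ a type $\Diag(C)$ and a map $\Lim\colon\Diag(C)\to\U$. In the simplicial model these are the space of homotopy coherent diagrams over $C$ and their homotopy limit.
\item With no extra axioms, the same constructions can be carried out for diagrams of small types whose identity types are $\Prop$-null.
\end{enumerate}
\end{maintheorem}

Both parts come from one recursion (Theorem~\ref{thm:main}). At each stage we present all the limits constructed so far as epimorphic images of types on which restriction acts only through sets. Homotopies descend along epimorphisms, so the coherence needed for the next stage can be read off from equations between elements of sets. No higher coherence has to be recorded.

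Semi-simplicial types have been constructed using uniqueness of identity proofs \cite{herbelin}, and in theories with new forms of judgement \cite{2ltt,dtt}; see \cite{altenkirch} for a recent account of the difficulty. The closest work is that of Aberl\'e \cite{aberle}, who constructs them from Lord's parametricity axiom. That axiom refutes excluded middle, so it fails in the simplicial model. Aberl\'e also gives a construction over a subuniverse, assuming that weak excluded middle fails. Part (b) gives semi-simplicial types in the whole universe under Lord's axiom, and needs no assumption about excluded middle. Part (a) treats the classical situation, and does not use Whitehead's principle. Aberl\'e reports two contemporaneous constructions by Buchholtz, one of them from Lord's axiom. We have not seen these, and cannot compare our hypotheses with those of the other one.

We rely on the type-theoretic study of acyclic maps by Buchholtz, de Jong, and Rijke \cite{bdjr}. Their use to replace higher data by discrete data goes back to Kan and Thurston \cite{kt}. Our proof of acyclicity adapts the infinite repetition arguments of \cite{mather,wagoner,hm}, together with a permutation argument familiar from group completion \cite{rw}. The use of $\Prop$ as an interval in part (b) is Lord's idea, as presented in \cite{aberle}.

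We do not solve the problem for the whole universe with no extra axioms. Section~\ref{sec:reflections} explains where the method stops. The proofs have not been formalized.

\subsection*{Outline}
Section~\ref{sec:background} fixes the type theory and recalls Reedy fibrant diagrams. In Section~\ref{sec:diagrams} we define diagrams and weighted limits from certain resolutions, and compare them with the Reedy definitions. Section~\ref{sec:applications} constructs the resolutions and deduces the theorem above. Section~\ref{sec:reflections} discusses the hypotheses.

\section{Background}\label{sec:background}

\subsection{Logical setting}\label{sec:logic}

We work in homotopy type theory as in \cite{book}, with cumulative univalent universes $\U=\U_0:\U_1:\U_2:\U_3$. Types in $\U$ are called \emph{small}, and $\Prop:\U_1$ is the set of small propositions. Higher inductive types are used only through their universal properties.

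The axiom of part (a) is the following, taken in each universe.
\begin{quote}
$(\AC)$ If $A$ is a set and $B$ is a family of types over $A$, then
$\prod_{a:A}\tr{B(a)}\to\tr{\prod_{a:A}B(a)}$.
\end{quote}
It is called $\mathsf{AC}_{\infty,-1}$ in \cite[Ex.~7.8]{book}. It implies the ordinary axiom of choice, and hence excluded middle and classical cardinal arithmetic \cite[Ch.~10]{book}. We assume it only where we say so.

We use three facts about sequential colimits. First, maps out of the colimit form the limit of the tower of mapping types. Second, the total space of a family over the colimit is the colimit of the total spaces of its restrictions. Third, a levelwise embedding of sequences induces an embedding of colimits. For the last two, see \cite{svdr}.

\subsection{Notation and terminology}

We write $x=y$ for the type of paths and $\equiv$ for definitional equality. As in \cite{akl}, $p\pdot q$ is concatenation, $\overline p$ is the inverse path, $f[p]$ is the action of a map, and $p_!$ is transport. A type $N$ is \emph{$F$-null} if the constants map $N\to(F\to N)$ is an equivalence. A category is \emph{strict} if its objects form a set.

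\begin{definition}
A \emph{subuniverse} $\V$ is a subtype of $\U$, defined by a predicate with values in $\U_1$, that contains $1$ and is closed under dependent sums and under products indexed by small types.
\end{definition}

\begin{definition}
A \emph{shape} is a small strict category $I$ with a degree function on objects, valued in $\Nat$, such that non-identity arrows raise degree and all arrows are monic. We write $I_n$ for the set of objects of degree $n$.

A \emph{weight} is a presheaf $L$ of small sets on $I$ such that every map $\yo i\to L$ from a representable is injective. A \emph{map of weights} is an injective natural transformation.
\end{definition}

The basic shape is the category $\Delta_+$ of nonempty finite ordinals and increasing injections. For any shape, $\yo i$ is a weight, and so is its subpresheaf $\partial i$ of non-identity arrows. We put
\[ L_n:=\sum_{i:I_n}L(i). \]
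Each $(i,x):L_n$ has a \emph{boundary} $\partial x\colon\partial i\to L$, which is a map of weights. A map $\alpha\colon L'\to L$ induces an injection $\alpha_n\colon L'_n\to L_n$, and $\partial(\alpha x)=\alpha\circ\partial x$.

\subsection{Semantics}\label{sec:semantics}

Categorical models are understood as in \cite[\S2.2]{akl}. The examples we need are the syntactic model and the simplicial model \cite{kl}, the latter over classical set theory with enough inaccessible cardinals.

The simplicial model satisfies $\AC$. Indeed, a family of propositions has a section when its fibers over vertices are nonempty. So it is enough to observe that a fibration with nonempty fibers over a homotopy discrete Kan complex has a section.

We compare internal and external constructions in two situations.
\begin{enumerate}
\item[(F)] The model is arbitrary. Shapes, weights, and maps are closed terms whose parts up to each external degree are identified with standard finite data. This covers $\Delta_+$ and the weights $\yo[k]$ and $\partial[k]$ for numerals $k$.
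\item[(S)] The model is the simplicial one. Shapes, weights, and maps are arbitrary small external ones, regarded as discrete simplicial sets.
\end{enumerate}
In both situations, a product over $I_n$ or $L_n$ is equivalent to the external product, and a family indexed by one of these sets may be given one member at a time.

\subsection{Reedy fibrant diagrams}\label{sec:reedy}

We recall the usual definition, which proceeds by external recursion \cite{shulman}. In either situation, and in any context, a \emph{Reedy diagram} $X$ of height $n$ is defined together with its weighted limits $\{L,X\}$.

In height $0$ there are no data, and $\{L,X\}:=1$. A diagram of height $n+1$ consists of a diagram $X$ of height $n$ and a family $Y_i$ over $\{\partial i,X\}$ for each $i\in I_n$. Its limits are
\[ \{L,(X,Y)\}:=\sum_{h:\{L,X\}}\ \prod_{(i,x)\in L_n}Y_i(h\cdot\partial x). \]
Here the product is the external one. The restriction $h\mapsto h\cdot\alpha$ reindexes components, and is strictly functorial. As in \cite[\S3.2]{akl}, one may either assume the $\eta$-rule for sums or read these sums as context extensions.

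A \emph{strict map} $f\colon P\to X$ is defined by the same recursion. It is given by fiberwise maps between the families, and induces maps $f_L\colon\{L,P\}\to\{L,X\}$ that commute strictly with restriction.

The diagrams of height $n$ with families in $\V$ form a closed type:
\[ R_0(I):=1,\qquad R_{n+1}(I):=\sum_{X:R_n(I)}\ \prod_{i\in I_n}\bigl(\{\partial i,X\}\to\V\bigr). \]
For $\V=\U$, the type $R_n(\Delta_+)$ is the usual type of semi-simplicial types with simplices in dimensions below $n$. Since it relies on strict functoriality, this definition does not make sense for a variable $n:\Nat$.

\section{Diagrams from resolutions}\label{sec:diagrams}

Fix a subuniverse $\V$. All reasoning is internal until Section~\ref{sec:comparison}.

\subsection{Acyclic maps}

\begin{definition}
A type $F$, in any universe, is \emph{$\V$-acyclic} if all identity types of all types in $\V$ are $F$-null. It is \emph{acyclic} if this holds for the identity types of all types. A map has one of these properties if its fibers do.
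\end{definition}

The acyclic types are those with contractible suspension, and the acyclic maps are the epimorphisms \cite[\S2]{bdjr}. We need the following relative versions of results proved there.

\begin{lemma}\label{lem:descent}
\leavevmode
\begin{enumerate}[\upshape(1)]
\item $\V$-acyclic maps are closed under pullback and composition.
\item If $q\colon Z\to H$ is $\V$-acyclic, $M:\V$, and $d,d'\colon H\to M$, then precomposition with $q$ is an equivalence
\[ \prod_{h:H}(dh=d'h)\ \simeq\ \prod_{z:Z}(d(qz)=d'(qz)). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Stability under pullback is clear. A type $F$ is $\V$-acyclic exactly when $M\to(F\to M)$ is an embedding for every $M:\V$. If $F$ and all the types $F'(x)$ are $\V$-acyclic, then
\[ M\to(F\to M)\to\prod_{x:F}(F'(x)\to M) \]
is a composite of embeddings. So $\sum_xF'(x)$ is $\V$-acyclic, which gives closure under composition.

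For (2), the right side is equivalent to $\prod_h(\hfib(q,h)\to(dh=d'h))$, and the map becomes a product of constants maps.
\end{proof}

The next lemma contains the path algebra for both the construction and the comparison.

\begin{lemma}\label{lem:transport}
Let $q\colon Z\to H$ be $\V$-acyclic. Suppose given maps $\varphi\colon H\to\tilde H$ and $\tilde q\colon Z\to\tilde H$, and paths $\eta(z):\varphi(qz)=\tilde qz$. For each $a$ in a type $A$, suppose given $M_a:\V$, a family $Y_a$ over $M_a$, maps
\[ c_a\colon Z\to M_a,\qquad d_a\colon H\to M_a,\qquad \tilde d_a\colon\tilde H\to M_a, \]
and paths $\theta_a(z):c_az=d_a(qz)$ and $\tilde\theta_a(z):c_az=\tilde d_a(\tilde qz)$. Then one can construct a map
\[ \varphi'\colon\sum_{h:H}\prod_aY_a(d_ah)\longrightarrow\sum_{\tilde h:\tilde H}\prod_aY_a(\tilde d_a\tilde h) \]
that lies over $\varphi$ and is an equivalence on fibers, together with paths
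\[ \varphi'\bigl(qz,\ a\mapsto\theta_a(z)_!\,y_a\bigr)=\bigl(\tilde qz,\ a\mapsto\tilde\theta_a(z)_!\,y_a\bigr) \]
for all $z:Z$ and $y:\prod_aY_a(c_az)$.
\end{lemma}

\begin{proof}
Consider the paths
\[ p_a(z):=\overline{\theta_a(z)}\pdot\tilde\theta_a(z)\pdot\overline{\tilde d_a[\eta(z)]}\ :\ d_a(qz)=\tilde d_a(\varphi(qz)). \]
By Lemma~\ref{lem:descent}(2) we obtain $p^\flat_a(h):d_ah=\tilde d_a(\varphi h)$ with $p^\flat_a(qz)=p_a(z)$. Put
\[ \varphi'(h,\lambda):=\bigl(\varphi h,\ a\mapsto p^\flat_a(h)_!\,\lambda_a\bigr). \]
For the required path, use $\eta(z)$ in the first component. Transport along it acts in coordinate $a$ as transport along $\tilde d_a[\eta(z)]$. So the second components agree, because $\theta_a(z)\pdot p_a(z)\pdot\tilde d_a[\eta(z)]=\tilde\theta_a(z)$.
\end{proof}

\subsection{Resolutions}

\begin{definition}\label{def:resolution}
A \emph{$\V$-resolution} of a type $E:\U_1$ consists of:
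\begin{itemize}
\item a type $G:\U_2$;
\item for each $g:G$, a set $K_g:\U_1$ and a map $\ell_g\colon K_g\to E$;
\item for each $g:G$ and each small set $A$, a subset $\Adm_g(A):\U_1$ of $A\to K_g$, whose elements are called \emph{admissible}.
\end{itemize}
Admissible maps must be closed under precomposition with injections of small sets. For each $A$, the \emph{evaluation map}
\[ \sum_{g:G}\Adm_g(A)\longrightarrow(A\to E),\qquad(g,v)\mapsto\ell_g\circ v, \]
must be $\V$-acyclic.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose given a function assigning a $\V$-resolution to each $E:\U_1$. Then, for a variable shape $I$ and a variable $n:\Nat$, one can define
\begin{itemize}
\item a type $\Diag_n(I):\U_1$;
\item for $X:\Diag_n(I)$ and each weight $L$, a type $\Lim_n(L,X):\V$;
\item for each map of weights $\alpha\colon L'\to L$, a map $\alpha^*\colon\Lim_n(L,X)\to\Lim_n(L',X)$.
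\end{itemize}
For $n=0$ these types are $1$, and
\begin{align*}
\Diag_{n+1}(I)&\equiv\sum_{X:\Diag_n(I)}\ \prod_{i:I_n}\bigl(\Lim_n(\partial i,X)\to\V\bigr),\\
\Lim_{n+1}(L,(X,Y))&\equiv\sum_{h:\Lim_n(L,X)}\ \prod_{(i,x):L_n}Y_i\bigl((\partial x)^*h\bigr).
\end{align*}
The maps $\alpha^*$ are functorial up to homotopy, and commute with the projections from level $n+1$ to level $n$.
\end{theorem}

We prove this next. Theorem~\ref{thm:comparison} will show that these are the intended types.

\subsection{The recursion}

Fix a shape $I$. The recursion carries the following structure, whose definition does not depend on $n$.

\begin{definition}
A \emph{system} consists of:
\begin{enumerate}
\item a type $T:\U_2$ and, for each $t:T$, a presheaf $S_t$ of sets in $\U_1$ on the category of weights;
\item for each weight $L$, a type $H(L):\V$ and a $\V$-acyclic map
\[ q_L\colon Z(L)\to H(L),\qquad\text{where } Z(L):=\sum_{t:T}S_t(L); \]
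\item for each $\alpha\colon L'\to L$, a map $\alpha^*\colon H(L)\to H(L')$ and paths
\[ \varepsilon_\alpha(z):q_{L'}(z\cdot\alpha)=\alpha^*(q_Lz)\qquad(z:Z(L)). \]
\end{enumerate}
Here $u\cdot\alpha$ denotes restriction in $S_t$, and $(t,u)\cdot\alpha:=(t,u\cdot\alpha)$.
\end{definition}

Systems form a type in $\U_3$. No laws are imposed on the maps $\alpha^*$ or the paths $\varepsilon_\alpha$.

\begin{proposition}\label{prop:step}
Assume the hypothesis of Theorem~\ref{thm:main}. Given a system, a number $n$, and families $Y_i\colon H(\partial i)\to\V$ for $i:I_n$, one can construct a system with
\[ H'(L):=\sum_{h:H(L)}\ \prod_{(i,x):L_n}Y_i\bigl((\partial x)^*h\bigr), \]
whose restriction maps lie over the given ones.
\end{proposition}

\begin{proof}
The types $H'(L)$ lie in $\V$ by its closure properties. We construct the rest of the system in three steps.

\emph{The presheaves.} For $t:T$, put
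\[ B_t:=\sum_{i:I_n}S_t(\partial i),\qquad E_t:=\sum_{(i,w):B_t}Y_i\bigl(q_{\partial i}(t,w)\bigr), \]
and let $\pi\colon E_t\to B_t$ be the projection. Both types lie in $\U_1$, and $B_t$ is a set. Take the given resolution of $E_t$, with indexing type $G_t$, and put $T':=\sum_{t:T}G_t$.

Each $u:S_t(L)$ determines a map
\[ \beta_u\colon L_n\to B_t,\qquad(i,x)\mapsto(i,u\cdot\partial x). \]
Define $S'_{(t,g)}(L)$ to be the set of pairs
\[ (u,v):S_t(L)\times\Adm_g(L_n)\qquad\text{such that}\qquad\pi\circ\ell_g\circ v=\beta_u. \]
This condition is a proposition, because $B_t$ is a set. Put $(u,v)\cdot\alpha:=(u\cdot\alpha,v\circ\alpha_n)$. This is well defined, since $\alpha_n$ is injective and $\beta_{u\cdot\alpha}=\beta_u\circ\alpha_n$. The presheaf laws hold in each component.

\emph{The acyclic maps.} Take an element $(t,g,u,v)$ of $Z'(L)$, and write $z=(t,u)$. For $a=(i,x):L_n$, transport the second component of $\ell_g(va)$ along the path $\pi(\ell_g(va))=\beta_u(a)$. This gives an element
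\[ y_a:Y_i\bigl(q_{\partial i}(z\cdot\partial x)\bigr), \]
which we call the \emph{label} at $a$. Define
\begin{equation}\label{eq:q}
q'_L(t,g,u,v):=\bigl(q_Lz,\ a\mapsto\varepsilon_{\partial x}(z)_!\,y_a\bigr).
\end{equation}
This map factors as
\[ Z'(L)\longrightarrow\sum_{z:Z(L)}\ \prod_{(i,x):L_n}Y_i\bigl(q_{\partial i}(z\cdot\partial x)\bigr)\longrightarrow H'(L). \]
The second map lies over $q_L$ and is an equivalence on fibers. So it is a pullback of $q_L$, and is $\V$-acyclic.

The middle type is equivalent to the type of triples $(t,u,e)$ with $e\colon L_n\to E_t$ and $\pi\circ e=\beta_u$. In these terms the first map sends $(t,g,u,v)$ to $(t,u,\ell_g\circ v)$. Its fiber over $(t,u,e)$ is the fiber over $e$ of the evaluation map of the resolution, so it is $\V$-acyclic. By Lemma~\ref{lem:descent}(1), $q'_L$ is $\V$-acyclic.

\emph{Restriction.} Let $\alpha\colon L'\to L$. We apply Lemma~\ref{lem:transport} with
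\[ q:=q_L,\quad\varphi:=\alpha^*,\quad\tilde q(z):=q_{L'}(z\cdot\alpha),\quad\eta(z):=\overline{\varepsilon_\alpha(z)},\quad A:=L'_n. \]
For $a=(i,x'):L'_n$, write $x=\alpha x'$, and take $M_a:=H(\partial i)$, $Y_a:=Y_i$, and
\[ c_a(z):=q_{\partial i}(z\cdot\partial x),\quad d_a:=(\partial x)^*,\quad\tilde d_a:=(\partial x')^*,\quad\theta_a:=\varepsilon_{\partial x}. \]
For $z=(t,u)$, there is a unique path $\kappa_a:u\cdot\partial x=(u\cdot\alpha)\cdot\partial x'$ in the set $S_t(\partial i)$. Take
\[ \tilde\theta_a(z):=q_{\partial i}(t,-)[\kappa_a]\pdot\varepsilon_{\partial x'}(z\cdot\alpha). \]

Define $\alpha^*\colon H'(L)\to H'(L')$ by sending $(h,\lambda)$ to $\varphi'(h,\lambda\circ\alpha_n)$. Since $B_t$ is a set, the label of $(u,v)\cdot\alpha$ at $a$ is the transport along $\kappa_a$ of the label of $(u,v)$ at $\alpha_na$. By \eqref{eq:q}, the lemma therefore provides a path
\[ \alpha^*\bigl(q'_L(t,g,u,v)\bigr)=q'_{L'}\bigl((t,g,u,v)\cdot\alpha\bigr). \]
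We take its inverse for $\varepsilon'_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By recursion on $n$ we define an element of the fixed type
\[ \sum_{D:\U_1}(D\to\mathsf{System}). \]
Its first component is $\Diag_n(I)$, and $\Lim_n(L,X)$ is the type $H(L)$ of the system attached to $X$. At $0$, take $D$, $T$, and all $S_t(L)$ and $H(L)$ to be $1$. At $n+1$, define $D$ by the formula in the theorem, and attach to $(X,Y)$ the system given by Proposition~\ref{prop:step}.

The functor laws for the maps $\alpha^*$ hold after precomposition with $q_L$, by the paths $\varepsilon$ and the presheaf laws for $S_t$. They follow by Lemma~\ref{lem:descent}(2).
\end{proof}

\subsection{Comparison with Reedy diagrams}\label{sec:comparison}

We now argue externally, in situation (F) or (S), for a model of the hypothesis of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:comparison}
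For every external $n$ there is an equivalence
\[ \phi_n\colon R_n(I)\simeq\Diag_n(I), \]
and, in context $X:R_n(I)$, there are equivalences
\[ e_L\colon\Lim_n(L,\phi_nX)\simeq\{L,X\}. \]
They commute with the projections from level $n+1$ to level $n$. The $e_L$ commute with restriction up to homotopy.
\end{theorem}

\begin{proof}
Write $(T,S,H,q)$ for the system attached to $\phi_nX$. By external induction we construct $\phi_n$ and $e_L$ together with the following data, in context $X:R_n(I)$, $t:T$.
\begin{enumerate}[(i)]
\item A Reedy diagram $P$ of height $n$ whose families are sets, and a strict map $f\colon P\to X$.
\item Maps $s_L\colon S_t(L)\to\{L,P\}$ with $s_{L'}(u\cdot\alpha)=s_L(u)\cdot\alpha$. These equations are propositions, since $\{L',P\}$ is a set.
\item Paths $\eta_L(t,u):e_L(q_L(t,u))=f_L(s_Lu)$.
\end{enumerate}
By (ii) and (iii), the $e_L$ commute with restriction after precomposition with $q_L$. So they commute with restriction, by Lemma~\ref{lem:descent}(2).

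For $n=0$ there is nothing to do. For the inductive step, put
\[ \phi_{n+1}(X,Y):=\bigl(\phi_nX,\ i\mapsto Y_i\circ e_{\partial i}\bigr). \]
This is an equivalence, since $\phi_n$ and the $e_{\partial i}$ are. We use the notation of Proposition~\ref{prop:step} for the families $Y_i\circ e_{\partial i}$, and work over $(t,g):T'$.

For (i), extend $P$ to $P'$ as follows. Its family over $m:\{\partial i,P\}$ is the set of triples $(w,r,k)$ with
\[ w:S_t(\partial i),\qquad r:s_{\partial i}(w)=m,\qquad k:K_g,\qquad\text{such that }\pi(\ell_gk)=(i,w). \]
As before, $\ell_gk$ determines an element of $Y_i(e_{\partial i}(q_{\partial i}(t,w)))$. Transporting it along $\eta_{\partial i}(t,w)\pdot f_{\partial i}[r]$ gives an element of $Y_i(f_{\partial i}m)$. This extends $f$ to a strict map $f'\colon P'\to(X,Y)$.

For (ii), let $r_x:s_{\partial i}(u\cdot\partial x)=s_L(u)\cdot\partial x$ be the path given by the inductive hypothesis, and put
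\[ s'_L(u,v):=\bigl(s_Lu,\ (i,x)\mapsto(u\cdot\partial x,\ r_x,\ v(i,x))\bigr). \]
An element of $\{L',P'\}$ is determined by its components in the sets $\{L',P\}$, $S_t(\partial i)$, and $K_g$. In each of these, naturality of $s'$ follows from that of $s$ and the presheaf laws.

For (iii), apply Lemma~\ref{lem:transport} with
\[ q:=q_L,\quad\varphi:=e_L,\quad\tilde q(t,u):=f_L(s_Lu),\quad\eta:=\eta_L,\quad A:=L_n. \]
For $a=(i,x)$ and $z=(t,u)$, take $M_a:=\{\partial i,X\}$, $Y_a:=Y_i$, and
\begin{gather*}
c_a(z):=e_{\partial i}(q_{\partial i}(z\cdot\partial x)),\qquad d_a:=e_{\partial i}\circ(\partial x)^*,\qquad\tilde d_a(h):=h\cdot\partial x,\\
\theta_a(z):=e_{\partial i}[\varepsilon_{\partial x}(z)],\qquad\tilde\theta_a(z):=\eta_{\partial i}(z\cdot\partial x)\pdot f_{\partial i}[r_x].
\end{gather*}
The last path has the required endpoint because $f$ is strict. The lemma gives a map $e'_L\colon H'(L)\to\{L,(X,Y)\}$ over $e_L$. It is an equivalence, since $e_L$ is one and it is an equivalence on fibers.

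Finally, let $y_a$ be the labels of $(u,v)$. By \eqref{eq:q} and the definitions of $f'$ and $s'$,
\begin{align*}
q'_L(t,g,u,v)&=\bigl(qz,\ a\mapsto\theta_a(z)_!\,y_a\bigr),\\
f'_L(s'_L(u,v))&=\bigl(\tilde qz,\ a\mapsto\tilde\theta_a(z)_!\,y_a\bigr).
\end{align*}
So the path supplied by the lemma is the required $\eta'_L$.
\end{proof}

\section{Resolutions and applications}\label{sec:applications}

\subsection{An Eilenberg swindle}

The classical arguments for acyclicity by infinite repetition proceed by induction on homological degree. Without Whitehead's principle we need to construct actual homotopies. The following lemma uses no extra axioms.

\begin{lemma}\label{lem:swindle}
Let $W$ be a connected type with operations $\oplus\colon W\to W\to W$ and $\infty\colon W\to W$, and with families of paths
\[ (x\oplus y)\oplus z=x\oplus(y\oplus z),\qquad\gamma_{x,y}:x\oplus y=y\oplus x,\qquad x\oplus\infty x=\infty x. \]
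Suppose that there merely exists $y$ for which the loop $\gamma_{y,y}$ is a commutator. Then for every loop space $Q$ there is an element of
\[ \prod_{g:W\to Q}\ \prod_{x,y:W}g(\infty x)=g(\infty y). \]
\end{lemma}

\begin{proof}
Put $N:=(W\to Q)$, and define $\sigma\colon W\to(N\to N)$ by $\sigma_x(g)(w):=g(w\oplus x)$. Associativity gives paths $a_{x,y}:\sigma_x\circ\sigma_y=\sigma_{x\oplus y}$, and hence paths
\[ h_{x,y}:=a_{x,y}\pdot\sigma[\gamma_{x,y}]\pdot\overline{a_{y,x}}\ :\ \sigma_x\circ\sigma_y=\sigma_y\circ\sigma_x. \]
Consider the limit of the tower of copies of $\sigma_y$:
\[ M_y:=\sum_{m:\Nat\to N}\ \prod_{k:\Nat}\bigl(\sigma_y(m_{k+1})=m_k\bigr). \]
The pair $(\sigma_x,h_{x,y})$ is a map of towers. It induces a map $\tau_{x,y}\colon M_y\to M_y$ that acts as $\sigma_x$ on each $m_k$.

We claim that every $\tau_{x,y}$ is an equivalence. This is a proposition and $W$ is connected, so we may assume that $x$ is $y$ and that $\gamma_{y,y}$ is a commutator. The type $N\to N$ is a loop space. By the Eckmann--Hilton argument, loops at any of its points commute. Hence $\sigma[\gamma_{y,y}]=\refl$, and so $h_{y,y}=\refl$. It follows that
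\[ \tau_{y,y}(m,p)=\bigl(k\mapsto\sigma_y(m_k),\ k\mapsto\sigma_y[p_k]\bigr). \]
The shift $(m,p)\mapsto(m_{k+1},p_{k+1})_k$ is an equivalence of $M_y$. The paths $p_k$ give a homotopy from the composite of $\tau_{y,y}$ with the shift to the identity. This proves the claim.

Now let $(m,p):M_y$ and $x:W$. Applying the inverse of $\tau_{\infty x,y}$ gives an element $m'_0:N$ with $m_0=\sigma_{\infty x}(m'_0)$. Therefore
\[ \sigma_x(m_0)=\sigma_{x\oplus\infty x}(m'_0)=\sigma_{\infty x}(m'_0)=m_0. \]
For any $g:N$, the constant sequence at $\sigma_{\infty y}(g)$ gives an element of $M_y$, since $y\oplus\infty y=\infty y$. For this element, the last display says that
\[ g((w\oplus x)\oplus\infty y)=g(w\oplus\infty y)\qquad\text{for all }w,x,y. \]
Taking $w:=y$ and rearranging gives $g(x\oplus\infty y)=g(\infty y)$ for all $x$ and $y$. Hence
\[ g(\infty x)=g(\infty y\oplus\infty x)=g(\infty x\oplus\infty y)=g(\infty y).\qedhere \]
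\end{proof}

\begin{corollary}\label{cor:telescope}
Let $W$ be as in Lemma~\ref{lem:swindle}, and let $b\colon W\to W$ be any map. Then the colimit $F$ of the sequence $W\to W\to\cdots$, in which every map is $b\circ\infty$, is acyclic.
\end{corollary}

\begin{proof}
Let $Q$ be an identity type. We must show that $Q\to(F\to Q)$ is an equivalence. As this is a proposition, we may choose $w_0:W$. We may also assume that the codomain has an element. Then $Q$ has an element, so we may take $Q$ to be a loop space.

The type $F\to Q$ is the limit of the tower on $W\to Q$ whose maps send $g$ to $g\circ b\circ\infty$. Let $c\colon Q\to(W\to Q)$ be the constants map, and put $r(g):=g(b(\infty w_0))$. By Lemma~\ref{lem:swindle}, applied to $g\circ b$, the maps of the tower are homotopic to $c\circ r$.

The towers of copies of $c\circ r$ and of $r\circ c=\id_Q$ interleave, so they have the same limit. Thus applying $r$ to the first term of the tower is an equivalence $(F\to Q)\simeq Q$. Its composite with the constants map is the identity.
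\end{proof}

\subsection{Resolutions from choice}

\begin{theorem}\label{thm:choice}
Assuming $\AC$, one can construct a function assigning to each $E:\U_1$ a resolution with acyclic evaluation maps. In particular, it is a $\U$-resolution.
\end{theorem}

The construction makes no choices. The axiom enters only in proofs of propositions.

Let $\Lambda:\U_1$ be the set of small ordinals. Every small set $A$ can merely be well-ordered, and so merely embeds in $\Lambda$ \cite[\S\S10.3--10.4]{book}. Applying this to $A\to2$ gives $|A|<|\Lambda|$. The set $\Lambda$ is infinite, so $\Lambda+\Lambda$ and $\Lambda\times\Nat$ have cardinality $|\Lambda|$. So does the complement in $\Lambda$ of any subset of smaller cardinality.

Fix $E:\U_1$. A \emph{labelled set} is a pair $y=(Y,f)$ consisting of a set $Y:\U_1$ and a map $f\colon Y\to E$. By univalence, a path between labelled sets is a bijection together with a homotopy between the labellings. Let $\oplus$ be disjoint union, and put $\infty y:=(Y\times\Nat,f\circ\mathsf{pr}_1)$.

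Call $y$ \emph{full} if every fiber of $Y\to\tr{E}_0$ has cardinality $|\Lambda|$, and let $W:\U_2$ be the type of full labelled sets. It is closed under $\oplus$ and $\infty$. If $a$ is a labelled set whose underlying set is small, then $a\oplus y$ is full if and only if $y$ is.

\begin{lemma}\label{lem:W}
The type $W$ satisfies the hypotheses of Lemma~\ref{lem:swindle}.
\end{lemma}

\begin{proof}
By $\AC$, the map $E\to\tr E_0$ merely has a section. Such a section makes $\tr E_0\times\Lambda$ a full labelled set, so $W$ is merely inhabited.

Let $(Y,f)$ and $(Y',f')$ be full. Choosing a bijection between each pair of corresponding fibers, we merely obtain a bijection $\varphi\colon Y\to Y'$ over $\tr E_0$. For every $k:Y$ there is then merely a path $f(k)=f'(\varphi k)$. By $\AC$ there is merely a family of such paths. Thus $W$ is connected.

The three families of paths come from the evident bijections, with $\gamma$ exchanging the two summands. For the last condition, take $y=y'\oplus y'$ with $y'$ full. The symmetric group on four letters acts on $y\oplus y$ by permuting the copies of $y'$, and $\gamma_{y,y}$ is the image of $(13)(24)$. This permutation is the commutator of $(13)$ and $(12)(34)$.
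\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:choice}]
Let $G$ be the colimit of
\[ W\xrightarrow{\ \infty\ }W\xrightarrow{\ \infty\ }W\longrightarrow\cdots. \]
Let $\Theta$ be the set of eventually zero sequences of natural numbers, and let $\Theta_j$ consist of those that vanish from position $j$ on. For $y=(Y,f)$, let $\hat y$ be the labelled set $(Y\times\Theta,f\circ\mathsf{pr}_1)$. We equip it with a collection of \emph{bounded} subsets, namely those contained in some $Y\times\Theta_j$.

Splitting off the first term of a sequence gives a bijection
\[ Y\times\Theta\ \simeq\ (Y\times\Nat)\times\Theta. \]
It preserves labels, and takes $Y\times\Theta_{j+1}$ onto $(Y\times\Nat)\times\Theta_j$. So it is a path $\hat y=\widehat{\infty y}$ in the type of labelled sets equipped with a collection of subsets. These paths define a map from $G$ to that type, which gives $K_g$, $\ell_g$, and the bounded subsets of $K_g$. Call a map $A\to K_g$ admissible if it is injective and has bounded image. Such maps are closed under precomposition with injections.

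Fix a small set $A$ and a map $a\colon A\to E$, which we also regard as a labelled set. We must show that the fiber of the evaluation map over $a$ is acyclic. This fiber is the total space of a family over $G$. Hence it is the colimit of a sequence
\[ \Phi\xrightarrow{\ \delta\ }\Phi\xrightarrow{\ \delta\ }\Phi\longrightarrow\cdots. \]
An element of $\Phi$ consists of $y:W$, a bounded injection $v\colon A\to Y\times\Theta$, and a path from the induced labelling of $A$ to $a$. The map $\delta$ replaces $y$ by $\infty y$, and composes $v$ with the bijection above.

Let $\Phi^0$ be the subtype of $\Phi$ on which $v$ lands in $Y\times\Theta_0\simeq Y$. It is preserved by $\delta$, and every element of $\Phi$ is carried into it by some iterate of $\delta$. The induced map from the colimit of the $\Phi^0$ to the colimit of the $\Phi$ is therefore a surjective embedding, and so an equivalence.

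Next, the map
\[ \psi\colon W\to\Phi^0,\qquad y'\mapsto(a\oplus y',\ \mathsf{inl},\ \refl), \]
is an equivalence. Indeed, by excluded middle, a set with an injection from $A$ is the same as a set of the form $A+Y'$. A labelling of $A+Y'$, with a path from its restriction to $a$, is the same as a labelling of $Y'$. Finally, $a\oplus y'$ is full exactly when $y'$ is.

In $\delta(\psi y')$ the underlying set is $(A+Y')\times\Nat$, with $A$ included as $A\times\{0\}$. The complement is $Y'\times\Nat+A\times\Nat_{>0}$. Thus
\[ \delta(\psi y')=\psi(\infty y'\oplus\infty a). \]
So the fiber is the colimit of the sequence of copies of $b\circ\infty\colon W\to W$, where $b(w):=w\oplus\infty a$. It is acyclic by Lemma~\ref{lem:W} and Corollary~\ref{cor:telescope}.
\end{proof}

\subsection{Resolutions without extra axioms}

Let $\U_{\mathrm{sep}}$ consist of the small types whose identity types are $\Prop$-null. Null types are closed under dependent sums, products, and identity types \cite{rss}. So $\U_{\mathrm{sep}}$ is a subuniverse, and it contains all small $\Prop$-null types. It also contains all small sets, because $\Prop$ is inhabited.

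Lord's axiom says that every small type is $\U$-null \cite[Axiom~3.5]{aberle}. Since $\Prop$ is a retract of $\U$, it implies that $\U_{\mathrm{sep}}=\U$.

\begin{theorem}\label{thm:free}
With no extra axioms, one can construct a function assigning a $\U_{\mathrm{sep}}$-resolution to each $E:\U_1$.
\end{theorem}

\begin{proof}
Let $G$ be the type of all labelled sets $(K,\ell)$, and let the admissible maps be all the injections. The fiber $F$ of the evaluation map over $a\colon A\to E$ is the type of tuples $x=(K,\ell,v,p)$, where $v\colon A\to K$ is injective and $p:\ell\circ v=a$. It has the point $x_0:=(A,a,\id,\refl)$.

For $P:\Prop$, consider the collage
\[ K_P:=\sum_{k:K}\bigl(P\to\hfib(v,k)\bigr). \]
It is a subset of $K$ through which $v$ factors, so restricting $\ell$ gives an element $x_P:F$. We have $x_\bot=x$. We also have $x_\top=x_0$, since $v$ induces an equivalence $A\simeq K_\top$.

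Let $N$ be $\Prop$-null, and let $g\colon F\to N$. For each $x$, the map $P\mapsto g(x_P)$ is constant, which gives a path $g(x)=g(x_0)$. Hence evaluation at $x_0$ is inverse to the constants map $N\to(F\to N)$. So $F$ is $\U_{\mathrm{sep}}$-acyclic.
\end{proof}

\subsection{Semi-simplicial types}

\begin{corollary}\label{cor:sst}
Assuming $\AC$, there is a closed term $\SST\colon\Nat\to\U_1$ such that, for every numeral $n$, the theory proves that $\SST(n)$ is equivalent to the usual type of semi-simplicial types with simplices in dimensions below $n$.

With no extra axioms, the same holds for semi-simplicial types whose families take values in $\U_{\mathrm{sep}}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the resolutions of Theorem~\ref{thm:choice} or Theorem~\ref{thm:free}, and put $\SST(n):=\Diag_n(\Delta_+)$. Theorem~\ref{thm:comparison}, in the syntactic model, gives the equivalence with $R_n(\Delta_+)$.
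\end{proof}

\subsection{Limits over categories}

We continue to assume the hypothesis of Theorem~\ref{thm:main}. Let $\Diag_\infty(I)$ be the limit of the tower of types $\Diag_n(I)$. For $X:\Diag_\infty(I)$, let $\Lim_\infty(L,X)$ be the limit of the tower of types $\Lim_n(L,X_n)$. These are limits over a graph, in the sense of \cite{akl}.

We pass from a category to a shape by subdivision; compare \cite{krs}. To obtain a poset we use a variant of Segal's unravelling \cite{segal}.

Let $C$ be a small strict category. A \emph{chain} is a nonempty finite set $F$ of integers together with a functor from the linear order $F$ to $C$. Its degree is $|F|-1$. Write $j'\le j$ when $j'$ is a restriction of $j$. Chains form a poset $J$, which is a shape. Since $J$ is a poset, its terminal presheaf $\mathbf 1$ is a weight. Evaluation at the least element of $F$ is a functor
\[ p\colon J^\op\to C. \]
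Call a relation $j'\le j$ \emph{vertical} if $p$ sends it to an identity.

\begin{definition}
The type $\Diag(C)$ of \emph{diagrams over $C$} consists of those $X:\Diag_\infty(J)$ such that
\[ \Lim_n(\yo j,X_n)\to\Lim_n(\yo j',X_n) \]
is an equivalence whenever $j'\le j$ is vertical and $n$ exceeds the degree of $j$. The \emph{limit} of $X$ is the small type $\Lim X:=\Lim_\infty(\mathbf 1,X)$.
\end{definition}

The rest of this section is external. Write $\Sp$ for the $\infty$-category of small spaces.

\begin{theorem}\label{thm:categories}
Take $\V=\U$, with the resolutions of Theorem~\ref{thm:choice}. In the simplicial model, for every small category $C$, the Kan complex $\Diag(C)$ is equivalent to the maximal $\infty$-groupoid in $\Fun(C,\Sp)$. Under this equivalence, $\Lim$ takes a functor to its homotopy limit.
\end{theorem}

We first check that the subdivision has the expected property.

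\begin{lemma}\label{lem:localization}
The functor $p^*\colon\Fun(C,\Sp)\to\Fun(J^\op,\Sp)$ is fully faithful. Its essential image consists of the functors that invert the vertical arrows.
\end{lemma}

\begin{proof}
For $c\in C$, let $J_c$ be the full subcategory of the comma category $c/p$ on the objects of the form $(j,\id_c)$. All its arrows are vertical. We claim that $J_c$ is weakly contractible, and that its inclusion in $c/p$ is initial.

For the second claim, fix $(j,u\colon c\to pj)$. We must show that the poset $P:=J_c/(j,u)$ is weakly contractible. Its objects are the chains $j_1\ge j$ with $pj_1=c$ whose induced map $c\to pj$ is $u$.

Let $N$ be an integer smaller than all positions of $j$. Let $P_N\subseteq P$ be the full subposet of chains all of whose positions exceed $N$. Extend $j$ to a chain $j^+$ by placing $c$ at position $N$, attached by $u$. Extend each $j_1\in P_N$ to $j_1^+$ in the same way, attaching $c$ by the identity. Then $j_1\mapsto j_1^+$ is a functor $P_N\to P$, and there are vertical relations
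\[ j_1\le j_1^+\ge j^+. \]
So the inclusion of $P_N$ in $P$ is null-homotopic. The poset $P$ is nonempty, and each finite subcomplex of its nerve lies in some $P_N$. Hence $P$ is weakly contractible. The same argument applies to $J_c$, with the one-term chain at position $N$ in place of $j^+$.

Now suppose that $D\colon J^\op\to\Sp$ inverts the vertical arrows. Its right Kan extension satisfies
\[ (p_*D)(c)\simeq\lim_{c/p}D\simeq\lim_{J_c}D\simeq D(j)\qquad\text{for every }j\in J_c. \]
Thus the counit $p^*p_*D\to D$ is an equivalence. This applies in particular when $D$ is in the image of $p^*$. Since $p$ is surjective on objects, $p^*$ is conservative, so the unit is an equivalence by the triangle identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:categories}]
By Theorem~\ref{thm:comparison} in situation (S), we may replace the tower $\Diag_n(J)$ by the tower $R_n(J)$, and $\Lim_n(L,X)$ by $\{L,X\}$.

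The generic Reedy diagram gives a map from $R_n(J)$ to the maximal $\infty$-groupoid in $\Fun(J_{<n}^\op,\Sp)$. It is an equivalence, by induction on $n$. Indeed, extending a functor to degree $n$ amounts to giving, for each $j\in J_n$, a space over its matching object at $j$ \cite[\S A.2.9]{htt}. For a Reedy fibrant diagram $X$ this matching object is $\{\partial j,X\}$. By univalence, small spaces over it are classified by maps to $\U$.

Passing to the limit over $n$ identifies $\Diag_\infty(J)$ with the maximal $\infty$-groupoid in $\Fun(J^\op,\Sp)$. Under this identification, $\{\yo j,X_n\}$ is the value at $j$ when $n$ exceeds the degree of $j$. The limit of the tower of fibrations $\{\mathbf 1,X_n\}$ is the limit of a Reedy fibrant diagram, and so is its homotopy limit.

Lemma~\ref{lem:localization} now identifies $\Diag(C)$ with the maximal $\infty$-groupoid in $\Fun(C,\Sp)$. The limit of a diagram of spaces is the space of maps into it from the terminal diagram. The functor $p^*$ is fully faithful and preserves the terminal diagram, so each functor on $C$ has the same limit as its image under $p^*$.
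\end{proof}

Together with Corollary~\ref{cor:sst} and Theorem~\ref{thm:free}, this proves the theorem stated in the introduction.

\section{Reflections on the hypotheses}\label{sec:reflections}

\subsection{Limitations}

The statement one would most like is Corollary~\ref{cor:sst} for all of $\U$, with no extra axioms. We have neither proved nor refuted it. Theorem~\ref{thm:free} does not give it, since under excluded middle $\U_{\mathrm{sep}}$ contains only sets. Nor can the hypothesis simply be dropped from Theorem~\ref{thm:choice}, because its conclusion implies the principle that every type is covered by a set.

\begin{proposition}
If $E$ has a resolution with acyclic evaluation maps, then there merely exists a surjection from a set onto $E$.
\end{proposition}

\begin{proof}
Acyclic types are connected \cite{bdjr}. Taking $A$ empty, we see that the subtype $G_0$ of $G$ on which the empty map is admissible is connected. Choose $g_0:G_0$. Taking $A=1$, every $e:E$ is merely of the form $\ell_g(k)$ for an admissible point $k:K_g$. Then $g$ lies in $G_0$, so it is merely equal to $g_0$. Hence $\ell_{g_0}$ is surjective.
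\end{proof}

Our indexing categories are strict, and our weights satisfy an injectivity condition. The latter is used because admissible maps can be restricted only along injections. It does not affect semi-simplicial types or ordinary limits over categories.

\subsection{Consequences for the remaining problem}

Choice and parametricity are incompatible, yet they enter the construction at the same point: each supplies the resolutions of Definition~\ref{def:resolution}. Any other principle that supplies them will also give semi-simplicial types and limits over categories. In the other direction, a model in which semi-simplicial types cannot be defined must fail to have such resolutions. In particular, it must satisfy neither $\AC$ nor Lord's axiom.

\end{document}
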